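# Groups generated by a rotation of odd order and a translation: a short proof and a correction of the Klimenko–Kopteva theorem

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $f\in\mathrm{PSL}(2,\mathbb C)$ is a rotation through $2\pi/n$ with $n\ge3$ odd, $g$ is hyperbolic, their axes meet non-orthogonally, and $\Gamma=\langle f,g\rangle$.

**Previous work.** Klimenko and Kopteva [KK, Theorem A] state that $\Gamma$ is discrete if and only if one of seven conditions (i)–(vii) holds. The classification is repeated in [KK2, KK3], and I know of no other proof. Their proof decomposes polyhedra in forty cases. Besides Knapp's theorem [Kn], it uses the extensions of tetrahedral groups (Derevnin–Mednykh), minimal distances between elliptic axes (Gehring–Marshall–Martin), and triangle classifications of Felikson and Klimenko–Sakuma.

**What is new.** Theorem A is false as printed: it omits one discrete group, and condition (i) is not sufficient. Counterexamples are in §6.

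Sections 2–6 give a short proof of everything else that Theorem A asserts. Inner products of a few vectors replace the decompositions. The only inputs are Knapp's two-dimensional theorem and textbook facts on reflection groups. Section 7, which has no counterpart in [KK], proves that the repaired condition (i) is necessary. The result is a complete criterion. Decimals are rounded and can be checked on a pocket calculator.

Write $[x]=2\cos(\pi/x)$, $\phi=[5]=(1+\sqrt5)/2$, and
$$\mathcal C=\{[2],[3],[4],\dots\}\cup\{x\ge2\}=\{0,1,\sqrt2,\phi,\sqrt3,\dots\}\cup\{x\ge2\}.$$
Put
$$a=[n],\quad \gamma=\operatorname{tr}[f,g]-2,\quad b=\gamma+2-a^2,\quad S=f^{(n-1)/2}g^{-1},\quad \lambda=|\operatorname{tr}S|^2 .$$
Define $c_0=-2$, $c_{\pm1}=a$, $c_2=b$ and
$$c_{j+2}+c_{j-2}=\lambda(c_{j+1}+c_{j-1})+(a\lambda-b)c_j. \tag{1}$$
Thus $c:=c_3=\lambda\gamma-a(1+b)$ and $c_4=\lambda^2\gamma-b^2+2$.

**Theorem.**

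**1.** There are $h_1,h_2,h_3\in\mathrm{PSL}(2,\mathbb C)$ with
$$h_1^2=gfg^{-1}f,\qquad h_2^2=f^{\frac{n-1}2}g^{-1}f^{-1}gf^{-\frac{n+1}2}gf^{-1}g^{-1},\qquad h_3^2=f^{\frac{n-1}2}g^{-1}h_1^{-1}gf^{-\frac{n-3}2}h_1^{-1}.$$
If $h_1=\tilde h_1^2$ with $\tilde h_1$ a rotation through $2\pi/n$, $n\ge7$, there is also $h_4$ with $h_4^2=f^{\frac{n-3}2}g^{-1}\tilde h_1gf^{-\frac{n+1}2}\tilde h_1f^{-1}$. They satisfy $(h_1f^{-1})^2=1$, and $h_2gfg^{-1}$, $h_3h_1$, $h_4f\tilde h_1^{-1}$ are elliptic with axes meeting that of $f$.

**2.** $\Gamma$ is discrete if and only if one of the following holds.

- **(I)** $c_j\in\mathcal C$ for all $j\ge2$.
- **(II)** $b=[M/2]$ with $M\ge3$ odd, and either $c':=\operatorname{tr}^2h_3-2\in\mathcal C$, or $n=3$ and $c'=b$.
- **(III)** $n\ge7$, $b=[n/4]$ and $\operatorname{tr}^2h_4-2\in\mathcal C$.
- **(IV)** $(a,b,c)$ is one of
  - (a) $(1,[N],[N/3])$, with $N\ge4$, $3\nmid N$;
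  - (b) $([n],1,[n/3])$ or $([n],[n]^2,[n/3])$, with $3\nmid n$;
  - (c) $(1,1+[N/2],[N/4])$, with $N\ge5$, $4\nmid N$;
  - (d) $(\phi,0,\phi^{-1})$, $(\phi,0,-\phi^{-1})$, $(\phi,0,-1)$, $(\phi,1,-\phi)$, $(\phi,\phi+2,-\phi^{-1})$, $(1,\phi,-1)$, $(1,\phi^2,-1)$.

**3.** If $b,c\in\mathcal C$ and $b\le2$, then (I) holds.

**Comparison with Theorem A.** The construction below gives
$$\operatorname{tr}^2h_1=b+2,\qquad \operatorname{tr}^2h_2=c+2,\qquad \operatorname{tr}^2(h_2gfg^{-1})=\frac{(b-a)^2}{c+2}.$$
The element $\tilde h_2^2gfg^{-1}$ of condition (iv) is $r_{w_1}r_0$ in §5.2, with trace $\pm(b-a^2)/(a^2-1)$. The inequalities in (i) and (v) only say $\gamma>0$. So the conditions correspond as follows.

| Theorem A | Here |
|---|---|
| (i) | $b,c\in\mathcal C$ |
| (ii) | (IV) with $b<2$ |
| (iii), (iv) | (IV) with $b>2$ |
| (v), (vi) | (II) |
| (vii) | (III) |

There are exactly two changes. The case $N=6$ of (IV)(c) is added, and (i) needs the extra conditions in (I) when $h_1$ is hyperbolic.

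## 2. A chain of mirrors

We use the hyperboloid model in a space $V$ with inner product of signature $(+,-,-,-)$. A *root* is a vector $v$ with $v\cdot v=-2$. It defines a mirror $v^\perp$, a half-space $x\cdot v\ge0$, and a reflection $r_vx=x+(x\cdot v)v$. It is a root *of a group* if $r_v$ lies in that group.

For independent roots, $|\operatorname{tr}r_ur_v|=|u\cdot v|$, and the mirrors meet exactly when $|u\cdot v|<2$. If $u\cdot v=[N/k]$ in lowest terms, the half-spaces form a wedge of angle $k\pi/N$, and $\langle r_u,r_v\rangle$ is dihedral with $N$ mirrors. For $u\cdot v>-2$, reflection in the root
$$\operatorname{bis}(u,v)=\frac{u-v}{\sqrt{2+u\cdot v}}$$
swaps $u$ and $v$. It lies in the dihedral group when $k$ is even.

### The extended group

The group $G$ and the elements $h_i$ below are those of [KK].

Let $F$ be the axis of $f$, let $P$ be the point where the axes meet, and let $Q$ be the midpoint of $P$ and $gP$. Let $v_0$ be a root of the plane containing both axes, and $r_0$ its reflection. Let $e$ and $t$ be the half-turns about the normals to this plane at $P$ and $Q$. Then $g=te$. Put $s=f^{(n-1)/2}e$, so that $S=st$. The group
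$$G=\langle r_0,s,t\rangle=\langle\Gamma,e,r_0\rangle$$
contains $\Gamma$ with index at most 4, so we may study $G$ instead.

Put $v_i=S^iv_0$, with reflection $r_i$ and mirror $\omega_i$. Then
$$tv_i=v_{-i},\quad sv_i=v_{1-i},\quad f=r_0r_1,\quad gfg^{-1}=r_{-1}r_0,\quad v_0\cdot v_1=a .$$

The element $\iota=r_0t$ is the point reflection in $Q$. Put
$$q=v_1+\iota v_1=v_{-1}+av_0+v_1=2(v_1\cdot Q)Q .$$
If $\vartheta$ is the angle between the axes, the standard commutator formula gives
$$q\cdot v_1=4\sin^2(\pi/n)\sinh^2|PQ|\sin^2\vartheta=\gamma>0.$$
Hence $v_{-1}\cdot v_1=b$ and
$$\iota x=-x+(x\cdot q)\,q/\gamma. \tag{2}$$

The vectors $v_{-1},v_0,v_1$ span $d^\perp$, where $d$ is a root of the plane $\delta$ through $Q$ perpendicular to $F$. Since $\vartheta\ne\pi/2$, we have $P\notin\delta$. As $s$ reverses $F$ about $P$, it follows that $d\cdot sd>2$. In particular $s$ does not preserve $d^\perp$, so **$v_{-1},v_0,v_1,v_2$ is a basis of $V$**. This gives every linear independence needed in §§4–5.

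By (2), $v_2+\iota v_2=v_2+bv_0+v_{-2}$ is a multiple of $q$. The multiplier is the trace of $S$ on $V$, which is $\lambda$. This relation yields (1), so
$$v_i\cdot v_{i+j}=c_j .$$

A plane containing the axes of $s$ and $t$ would equal $\delta$ and contain $P$. So these axes are skew, and $S$ is a screw motion along their common perpendicular $\mathcal A$, with length $\tau>0$ and angle $\psi$. Since the $v_i$ span $V$, we have $\sin\psi\neq0$ and $\mathcal A\not\subset\omega_0$. Being perpendicular to the axis of $t$, the plane $\omega_0$ is then ultraparallel to $\mathcal A$.

Choose the sign of $v_0$ so that its half-space contains $\mathcal A$. Splitting $v_0$ along the span of $\mathcal A$ and its orthogonal complement gives
$$c_j=A\cosh j\tau-(A+2)\cos j\psi\ \ge\ A(\cosh j\tau-1)-2,\qquad A>0. \tag{3}$$
In particular (I) is a finite check.

### Proof of part 1

Put $\xi=\operatorname{bis}(v_{-1},v_1)$ and $h_1=r_\xi r_1$. Then $h_1^2=r_{-1}r_1=gfg^{-1}f$. Since $\xi\perp v_0$, the element $h_1f^{-1}=r_\xi r_0$ is an involution. Note also that $t=r_\xi r_d$.

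For a root $w\neq\pm sw$ put $h(w)=r_{\operatorname{bis}(w,sw)}r_w$. Then
$$h(w)^2=s(r_wr_1)s\,(r_0r_w),\qquad \operatorname{tr}^2h(w)=2+w\cdot sw,$$
and $h(w)r_wr_0$ and $h(w)r_wr_1$ are rotations fixing $P$. Define $h_i=h(w)$ by the following table. In its last row, $m=\operatorname{bis}(\xi,v_1)$ and $\tilde h_1=r_mr_1$.

| | $w$ | $r_wr_1$ | $r_0r_w$ |
|---|---|---|---|
| $h_2$ | $v_{-1}$ | $gfg^{-1}f$ | $gf^{-1}g^{-1}$ |
| $h_3$ | $\xi$ | $h_1$ | $fh_1^{-1}$ |
| $h_4$ | $r_0m$ | $f\tilde h_1^{-1}f$ | $\tilde h_1f^{-1}$ |

Conjugation by $e=g^{-1}t$ inverts $f$ and $g$. It sends $h_1$ to $g^{-1}h_1^{-1}g$, and likewise for $\tilde h_1$. Substituting $s=f^{(n-1)/2}e$ gives the stated words. ∎

### Two mirrors through $P$

For $w=v_{-1}$ or $w=\xi$, put $\zeta=\operatorname{bis}(w,sw)$ and write $s=r_\zeta r_\eta$ with $\eta\perp\zeta$. Then $\eta\perp w$, and $v_0-v_1=y\zeta+y'\eta$, where
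$$y=\zeta\cdot v_1=-\zeta\cdot v_0=\frac{w\cdot(v_1-v_0)}{\sqrt{2+w\cdot sw}},\qquad y'=\eta\cdot v_1=-\eta\cdot v_0 .$$
Since $v_0,v_1,w,sw$ is a basis, $y'\ne0$. We choose $\eta$ so that
$$y^2+y'^2=2+a,\qquad y'>0. \tag{4}$$

## 3. Four classical tools

**Lemma 1 (Knapp, Schwarz).** Let $w,u,v$ be independent roots of a discrete group, with $w\cdot u$ and $w\cdot v$ equal to $[p']$ and $[p]$ in some order. Here $2\le p'\le p$ are integers and $p\ge3$. Put $z=\max(u\cdot v,\,-u\cdot v-[p][p'])$. Then $z\in\mathcal C$, or $(p',p,z)$ is one of
$$(p,p,[m/2])_{m\ge3},\quad (2,p,[p/2])_{p\ge5},\quad (3,p,[p/3])_{p\ge5},\quad (p,p,[p/4])_{p\ge7},\quad (3,7,[7/2]),\quad (2,3,[5/2]),$$
with fractions in lowest terms.

We refer to this as Lemma 1 for $(w;u,v)$.

*Proof.* Replacing $u$ by $-r_wu$ if necessary, assume $u\cdot v=z$. We may also assume $z=2\cos\theta<2$. By the Gram determinant, the three mirrors cut out a hyperbolic, Euclidean or spherical triangle with angles $\pi/p',\pi/p,\theta$.

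The hyperbolic case is exactly Knapp's theorem [Kn].

In the Euclidean case, $\{p',p\}$ lies in $\{2,4\}$ or $\{2,3,6\}$. So $z\in\mathcal C$ except for $(6,6,-1)$.

In the spherical case, either $z=0$ or the group has type $A_3$, $B_3$ or $H_3$. In $A_3$ and $B_3$, products of independent roots have absolute value in $\{0,1,\sqrt2\}$. In $H_3$ they have absolute value in $\{0,\phi^{-1},1,\phi\}$. The range $-[p][p']/2\le z<-2\cos(\pi/p+\pi/p')$ leaves, outside $\mathcal C$, only
$$(2,3,\phi^{-1}),\ (2,5,\phi^{-1}),\ (3,3,\phi^{-1}),\ (3,5,-\phi^{-1}),\ (4,4,-1),\ (5,5,-1).\qquad∎$$

Put $\mathcal K_p=\mathcal C\cup\{[p/2]\}$ for $p\ge4$, and $\mathcal K_3=\mathcal K_5$. The least positive element of $\mathcal K_p$ is $\phi^{-1}$ for $p=3,5$, and is $1$ otherwise. Let $\mathcal S_p$ be the set of positive numbers $x^2+[p]^2-4$ with $x\in\mathcal K_p$. In increasing order,
$$\mathcal S_3=\{0.247,\dots\},\qquad \mathcal S_4=\{\phi^{-1},1,1.247,\sqrt2,\dots\},$$
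$$\mathcal S_5=\{\phi^{-1},2\phi^{-1},\phi,1.865,2.032,2.150,\dots\}.$$

Suppose a discrete group contains a rotation of order $p\ge3$ about a line $\ell$. For $u\in V$ let
$$\Delta(u)=\sin^2(\pi/p)\max_w\,(u\cdot w)^2,$$
where $w$ runs over all roots in $V$ whose mirrors contain $\ell$. If $\ell=v^\perp\cap v'^\perp$ with $v\cdot v'=[p/k]$, we speak of *the axis* $(v,v')$. In that case
$$\Delta(u)=\frac{\sin^2(\pi/p)}{\sin^2(k\pi/p)}\big(x^2+x'^2+[p/k]\,xx'\big),\qquad x=u\cdot v,\quad x'=u\cdot v' .$$

**Lemma 2.**

(a) If $u$ is a root of the group whose mirror does not contain $\ell$, then $\sqrt{\Delta(u)}\in\mathcal K_p$.

(b) If the group is $G$ and $\Delta(q)\ne0$, then $\Delta(q)/\gamma\in\mathcal S_p$.

*Proof.* Let $R$ be the rotation.

(a) Choose a root $w\perp u$ whose mirror contains $\ell$. Then $r_w$ normalizes $\langle R,r_u\rangle$, so $\langle R,r_u,r_w\rangle$ is discrete. It has a root $v$ whose mirror contains $\ell$, with $w\cdot v=[p]$, and $|u\cdot v|=\sqrt{\Delta(u)}$. Apply Lemma 1 to $(w;u,v)$.

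(b) Let $D=\operatorname{dist}(Q,\ell)$. Let $u$ be a root of the plane through $Q$ perpendicular to the shortest segment from $Q$ to $\ell$. Then $r_u$ normalizes $\langle R,\iota R\iota\rangle$, so (a) applies to $u$. Finally,
$$\Delta(u)=4\sin^2(\pi/p)\cosh^2D=4-[p]^2+\Delta(q)/\gamma.\qquad∎$$

**Lemma 3.** Suppose $G$ is discrete, $\zeta$ is a root of $G$, and $y\ne0$. Then either $n=3$ and $\{|y|,y'\}$ is $\{1,\sqrt2\}$ or $\{\phi^{-1},\phi\}$, or $n=5$ and $\{|y|,y'\}=\{1,\phi\}$.

*Proof.* The reflections in $v_0,v_1,\zeta,\eta$ fix $P$ and generate an irreducible finite group of rank 3. Its type is $A_3$, $B_3$ or $H_3$. Now use (4). ∎

Call a spanning set $\Pi$ of roots a *Coxeter set* if products of distinct members lie in $\mathcal C$ and, up to a common change of sign, their half-spaces have a common interior point. For a finite spanning set with such products and connected Gram matrix, the Perron–Frobenius eigenvector supplies this point. All finite sets used below are connected.

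**Lemma 4.**

(a) The reflection group $W(\Pi)$ of a Coxeter set is discrete, and so is its normalizer.

(b) Suppose three roots with pairwise products between $0$ and $2$ span $d^\perp$, where $d$ is a root. If a root $u$ has non-negative products with all three, then $|u\cdot d|\ge2$.

*Proof.* (a) Discreteness is Poincaré's theorem for reflection groups [V]. A normalizing element near the identity fixes a basis of roots, so it is trivial.

(b) The three mirrors cut a triangle of finite area from the mirror of $d$. So the cone they define in $d^\perp$ lies in the closed light cone. It contains $u+\frac12(u\cdot d)d$, whose square is $\frac12(u\cdot d)^2-2$. ∎

## 4. The case $b\notin\mathcal C$

We show that $G$ is discrete exactly when (II) or (III) holds.

Since $\gamma>0$, we have $b>-a^2/2$. If $G$ is discrete, Lemma 1 for $(v_0;v_{-1},v_1)$ therefore gives $b=[M/2]$ with $M$ odd, or $b=[n/4]$ with $n\ge7$. For these values of $b$, both $\xi$ and $d$ are roots of $G$.

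**Reduction of (III) to (II).** Let $b=[n/4]$. The root $w$ defining $h_4$ is $(\xi-v_1)/a-v_0$. So $w\cdot v_0=1$, $w\cdot v_1=0$ and $G=\langle r_0,s,r_w,r_d\rangle$. Replace $t$ by $t'=r_{sw}r_{sd}$ and $g$ by $t'e$. The new pair satisfies our hypotheses, because $P\notin s\delta$ and the new $\gamma$ is $a^2-3>0$. It has $b=[3/2]$, $\xi=sw$, the same group $G$, and $c'=\operatorname{tr}^2h_4-2$.

So let $b=[M/2]$ and $\mu=[M]$. Then
$$\xi\cdot v_0=0,\quad \xi\cdot v_1=\mu,\quad \xi\cdot s\xi=c',\quad q=2v_1+av_0+\mu\xi,\quad \gamma=a^2+\mu^2-4>0 .$$
We use $\zeta,\eta$ for $w=\xi$. By (4), $\mu^2<(2+a)(2+c')$, and hence $c'>-a$.

**Necessity.** Let $G$ be discrete and $c'\notin\mathcal C$. Lemma 1 for $(v_0;\xi,s\xi)$ gives $|c'|\in\mathcal K_M$.

Suppose $c'<0$. For the axis $F$ we have $\Delta(r_\xi s\xi)=\mu^2(1+ac'+c'^2)$. If $M=3$, then $n\ge7$ and $0<\Delta<1$, contrary to Lemma 2(a).

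If $M\ge5$, then $2+c'>\mu^2/4$ leaves only $c'=-1$, or $M=5$ and $c'=-\phi^{-1}$. In both cases $n\ge5$, and $\Delta$ equals $\mu^2(2-a)$ or $\phi^2+1-a\phi$ respectively. Lemma 2(a) forces $n=M=5$. For the axis $(v_0,s\xi)$ we then get
$$\Delta(q)/\gamma=\phi^3(\phi+c')^2/2=0.809\ \text{ or }\ 2.118 .$$
Neither value lies in $\mathcal S_5$.

So $c'>0$. Then $c'=[M/2]$, or $M=3$ and $c'=[5/2]$. Thus $\zeta$ is a root of $G$, and Lemma 3 gives $n\le5$. Hence $M\ge5$, $c'=b$ and $y=1$. If $n=5$, the axis $(v_0,-\eta)$ has order 5 and $q\cdot\eta=\phi^{-1}$. Then $0<\Delta(q)/\gamma<0.31$, contrary to Lemma 2(b). So $n=3$.

**Sufficiency.** If $c'\in\mathcal C$, Lemma 4(b) lets us choose the sign of $d$ so that $d\cdot s\xi\ge2$. Then $\{v_0,v_1,\xi,s\xi,d,sd\}$ is a Coxeter set, and $G$ normalizes its group.

If $n=3$ and $c'=b$, then $y=1$ and $y'=\sqrt2$. In the sequence
$$\Pi=(-\eta,\ v_0,\ -\zeta,\ \xi) \tag{5}$$
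consecutive products are $\sqrt2,1,[M]$, and the others vanish. The root $u=r_\eta v_0$ is orthogonal to $v_0$ and $\xi$, and $r_u(-\zeta)=v_1$. So $d'=r_ud$ is orthogonal to $v_0,\zeta,\xi$. By Lemma 4(b), adjoining $d'$ or $-d'$ to $\Pi$ gives a Coxeter set. Its group contains $r_0$, $s=r_\zeta r_\eta$ and $t=r_\xi r_d$. ∎

## 5. The case $b\in\mathcal C$, $c\notin\mathcal C$

We show that $G$ is discrete exactly when (IV) holds. Use $\zeta,\eta$ for $w=v_{-1}$, and put $\sigma=\sqrt{2+c}\in(0,2)$. Then
$$b=a+\sigma y,\qquad q\cdot\zeta=-\sigma-(a-1)y,\qquad q\cdot\eta=-(a-1)y'. \tag{6}$$
In §§5.1–5.2 we assume that $G$ is discrete. Then $c=[N/k]$ in lowest terms, with $2\le k<N$.

### 5.1. Even $k$

Now $\zeta$ and $\eta$ are roots of $G$.

Suppose $y=0$. Then $\eta=(v_0-v_1)/[2n]$, $t\zeta\cdot v_0=0$ and $t\zeta\cdot v_1=-\sigma$. For the axis $(v_0,-\eta)$ we get $\sqrt{\Delta(t\zeta)}=\sigma/[2n]<\sqrt2$. Lemma 2(a) gives $\sigma=[2n]$, so $c=a\in\mathcal C$, a contradiction. Hence Lemma 3 applies.

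**$n=5$.** Here $\gamma=b+\phi^{-1}$. For the axis $(v_0,-\eta)$ we have $\Delta(q)/\gamma=y'^2/(\phi^2\gamma)$.

- If $y'=\phi$, then $1/\gamma\in\mathcal S_5$, so $b\in\{0,1\}$ and $y=-1$. Thus $(b,c)=(0,\phi^{-1})$ or $(1,-\phi)$.
- If $y'=1$, then $1/(\phi^2\gamma)\in\mathcal S_3$, so $\gamma<1.55$. Thus $b=0$, $y=-\phi$ and $c=-1$.

**$n=3$.** Here $\gamma=\sigma y$, so $y>0$. Apply Lemma 1 to $(v_0;v_{-1},-\zeta)$, whose products are $1,y,\sigma$, and Lemma 2(b) to the axis $(v_0,-\zeta)$.

- If $y=1$, Lemma 1 gives $\sigma=[m/2]$ for an integer $m\ge5$. This is (IV)(c).
- If $y=\sqrt2$, then $\sigma\in\mathcal C$ and $\sigma/\sqrt2\in\mathcal S_4$. So $\sigma=\sqrt2$ and $c=0$, a contradiction.
- If $y=\phi^{\pm1}$, then $\Delta(q)/\gamma=\sigma/\phi\in\mathcal S_5$, so $\sigma=1$. Thus $(b,c)=(\phi^2,-1)$ or $(\phi,-1)$.

### 5.2. Odd $k$

Put $\nu=[N]$, where $N\ge4$. Number the roots of $\langle r_{-1},r_2\rangle$ consecutively, so that
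$$w_0=v_{-1},\qquad w_k=-v_2,\qquad w_{i-1}+w_{i+1}=\nu w_i,\qquad sw_i=-w_{k-i}.$$
Put $y_i=-w_i\cdot v_0$. Then $y_0=-a$, $y_k=b$ and $w_i\cdot v_1=y_{k-i}$. We can write
$$y_i=R\sin(i\pi/N-\theta),\qquad R>0,\quad 0<\theta<\pi.$$
Allowing real indices, $y_{k/2}=y$. Lemma 1 applies to $(w_0;v_0,-w_1)$ with $z=\max(y_1,y_{-1})$.

**First suppose $y_1<y_{-1}$**, that is, $\theta>\pi/2$. Since $y_k\ge0$, the function $y_i$ increases for $k\le i\le N$. So $0\le b\le y_{N-1}=-z$. Lemma 1 now gives $b\le1$, whence $n\ge5$ because $\gamma>0$. Two possibilities remain.

- $z=0$. Then $b=0$, $k=N-1$ and $c=-\nu$.
- $N=n$ and $-1\le z<0$. Then $k\le n-2$ and $b\le y_{n-2}=-a(z+1)$. So $z=-1$, $b=0$, $k=n-2$ and $c=2-a^2$.

By (4), $a^2<(2+a)(2+c)$. This leaves only $(a,b,c)=(\phi,0,-\phi^{-1})$.

**Now suppose $y_1=z$.** Then $y_i$ increases for $0\le i\le N/2$. For $2i+1\le k$, (4) gives
$$y_i+y_{i+1}=\sqrt{2+\nu}\;y_{i+1/2}<\sqrt{(2+\nu)(2+a)}\le 2+\tfrac12(a+\nu)<4. \tag{7}$$
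Since $y_2=\nu z+a$, the case $i=1$ gives $z<1$. By Lemma 1, one of the following holds:

- $z=0$;
- $N=n$, and either $z\in\{-1,\phi^{-1}\}$, or $z=[n/4]$ with $n\in\{7,9,11\}$;
- $n=3$ and $z=[N/3]$ with $N\in\{5,7,8\}$.

The case $z=[5/3]$ gives $b=\phi^{-1}\notin\mathcal C$, and $z=[11/4]$ violates (7). If $z>0$, or if $z=0$ and $n\ge5$, then (7) with $i=2$ forces $k=3$. This excludes $z=[9/4]$, since $\gcd(k,N)=1$. Similarly, (7) gives $k\le5$ if $z=0$, and $k\le7$ if $z=-1$.

Put $x=q\cdot w_1=y_{k-1}-\nu-az$. By Lemma 2(b) for the axis $(w_0,-w_1)$, the number
$$\rho=4-\nu^2+\frac{\gamma^2-\nu\gamma x+x^2}{\gamma}=2+ay_2-y_{k-2}+\frac{x^2}{\gamma}$$
is the square of an element of $\mathcal K_N$. For $N\ge6$ the positive squares begin
$$1,\ \ 1.555\ (N=7\text{ only}),\ \ 2,$$
and for $N=7,8$ they continue $2.618,\ 3,\ 3.247,\ 3.414,\ 3.532,\ 3.618,\ 3.683$. This excludes every row of the following table.

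| $n$ | $N$ | $z$ | $k$ | $\rho$ |
|---|---|---|---|---|
| $3$ | $\ge6$ | $0$ | $5$ | $1+1/(\nu+1)\in(1.3,1.4)$ |
| $\ge7$ | $n$ | $-1$ | $5$ | $1+a^2/(2a^2-3)\in(1.8,1.93)$ |
| $\ge9$ | $n$ | $-1$ | $7$ | $1+(a^2-2)/(a^4-2a^2-1)\in(1.2,1.4)$ |
| $7$ | $7$ | $[7/4]$ | $5$ | $2.489$ |
| $3$ | $7$ | $[7/3]$ | $3$ | $3.467$ |
| $3$ | $8$ | $[8/3]$ | $3$ | $3.664$ |

In all remaining cases $k=3$, so $b=(\nu^2-1)z+a\nu$ and $x=(a-\nu)(1-z)$.

*Case $z=-1$.* This is the first family of (IV)(b).

*Case $z=0$.* If $n=3$ we have (IV)(a), and if $N=n$ the second family of (IV)(b). Otherwise $n$ and $N$ are distinct and at least 4. By (2), the triple $(w_0;-w_1,tw_1)$ has products $\nu$, $a$ and $-2-x^2/\gamma$. Lemma 1 requires $2+x^2/\gamma-a\nu\ge0$. But $a\nu>2.28$ and $x^2/\gamma<0.12$.

*Case $N=n$ and $z=\phi^{-1}$ or $[7/4]$.* The root
$$u=r_0\operatorname{bis}(w_1,-v_0)=\frac{w_1-(z+1)v_0}{\sqrt{z+2}}$$
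of $G$ satisfies $u\cdot v_1=0$ and $u\cdot sw_1=-az\sqrt{z+2}$. Apply Lemma 2(a) to the axis $(v_1,sw_1)$. For $z=[7/4]$, $n=7$, we get $\sqrt{\Delta(u)}=0.445$, which is impossible. For $z=\phi^{-1}$ we get $\sqrt{\Delta(u)}=a/\phi$, so $n=5$. This is $(\phi,\phi+2,-\phi^{-1})$.

### 5.3. The groups in (IV) are discrete

**(a), (b).** In the notation of §5.2, $k=3$ and $(y_1,y_2)=(0,a)$ or $(-1,0)$. So $\{v_0,v_1,w_1,sw_1\}$ is an $s$-invariant Coxeter set. Its group is $\langle r_{-1},r_0,r_1,r_{w_1}\rangle$, and $t$ permutes the first three generators. In (b), $x=0$, so $\iota w_1=-w_1$. In (a), $x=-\gamma$, so $-\iota w_1=w_1+q=r_{-1}r_0r_1w_1$. Hence $G$ normalizes this group.

**(c).** Here $y=1$, $y'=\sqrt2$ and $\sigma=\gamma=[N/2]$. In (5), replace $\xi$ by $u=(v_{-1}+\zeta)/[N]$. This gives a Coxeter set with consecutive products $\sqrt2,1,[N]$, whose group contains $r_0$ and $s$. By (6), the mutually orthogonal roots $u,v_0,r_\eta v_0$ are orthogonal to $q$. So the product of their reflections is $\iota$, and the group contains $G$.

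**(d).** We use the standard arithmetic argument. In each case $\gamma$ is a power of $\phi$. By (2), $G$ preserves the $\mathbb Z[\phi]$-lattice with basis $v_{-1},\dots,v_2$. Splitting into eigenspaces of $s$ shows that the Galois conjugate form is definite provided
$$(2\mp\bar a)(2\mp\bar c)-(\bar a\pm\bar b)^2>0$$
for both signs. For the seven triples, the smaller value is $0.15,\ 0.62,\ 1,\ 1,\ 0.42,\ 0.38,\ 1.09$ respectively. So the conjugate matrices are bounded. Since $\mathbb Z[\phi]$ embeds as a lattice in $\mathbb R^2$, the group $G$ is discrete. ∎

## 6. The case $b,c\in\mathcal C$, and the counterexamples

**(I) is sufficient.** Under (I), the $v_i$ form a Coxeter set, since their half-spaces contain a neighbourhood of $\mathcal A$. The group $G$ normalizes its reflection group.

**Proof of part 3.** The planes $\delta_i=S^i\delta$ cross $\mathcal A$ in order. Consecutive ones are disjoint, because $\delta_1=s\delta$, so they are nested. If $b\le2$, Lemma 4(b) shows that $\omega_2$ misses $\delta$. By symmetry, $\omega_i$ meets $\delta_i$ and misses $\delta_{i\pm2}$. So for $j\ge4$ the plane $\delta_2$ separates $\omega_0$ from $\omega_j$. Thus $|c_j|\ge2$, and (3) gives $c_j\ge2$. ∎

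**Counterexamples to Theorem A.** Let $n=3$ and $\beta'=\operatorname{tr}^2g-4$. Then $\gamma=\frac34\beta'\sin^2\vartheta$ takes every value in $(0,\frac34\beta')$. Also $\pm\operatorname{tr}S=\cosh|PQ|\pm i\sqrt3\sinh|PQ|\cos\vartheta$, so $\lambda=1+\beta'-\gamma$.

1. Take $\beta'=43/8$ and $\gamma=4$. Then $b=5$ and $c=7/2$, so $h_1$ and $h_2$ are hyperbolic and (i) holds. But $c_4=-7/16$ is not an algebraic integer. Hence $r_0r_4=(fS)^4S^{-4}\in\Gamma$ is elliptic of infinite order, and **$\Gamma$ is not discrete**. The use of Poincaré's theorem in [KK, §3.3] does not allow for the faces called $\delta$ and $\zeta$ there to meet.

2. Take $\beta'=2$ and $\gamma=1$. Then $(a,b,c)=(1,2,-1)$, so **$\Gamma$ is discrete** by (IV)(c) with $N=6$. Here $h_1$ is parabolic and $h_2$ has order 3, so none of (i)–(vii) holds. The vertex link taken to be hyperbolic at the start of [KK, §6] is Euclidean in this case.

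## 7. Necessity of the new conditions in (I)

Suppose $G$ is discrete, $b,c\in\mathcal C$, and $c_j\notin\mathcal C$ for some $j\ge4$. Then $|c_j|<2$, and $b>2$ by part 3. We derive a contradiction.

Put $X=2\cosh\tau$ and $Y=2\cos\psi$. Then $\lambda=X+Y$, and (3) gives
$$A=\frac{2(a+Y)}{X-Y},\qquad \kappa:=\frac A{A+2}=\frac{a+Y}{a+X},\qquad b=2+XY+a\lambda .$$

**Step 1: some mirror of $G$ meets $\mathcal A$.** Otherwise $\mathcal A$ lies in an $S$-invariant chamber $C$ of the reflection subgroup of $G$. That subgroup is a Coxeter group on the walls of $C$; we use its standard properties [B, Ch. IV, §1].

Since $c_j\notin\mathcal C$, one of $\omega_0,\omega_j$, say $\omega_0$, does not bound the chamber of $\langle r_0,r_j\rangle$ containing $C$. Then $\omega_0$ and its two neighbours in this dihedral group separate $C$ from $r_0C$.

Let $J$ be the finite set of letters in a reduced word for $r_0$. Every reflection whose mirror separates $C$ from $r_0C$ lies in $\langle J\rangle$. Hence $r_j=S^jr_0S^{-j}\in\langle J\rangle$, and so $S^jJS^{-j}\subset J$. A power of $S$ therefore preserves a wall of $C$. That wall contains $\mathcal A$, a contradiction.

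**Step 2: $Y>-0.55$ and $X<\phi^2$.** By (3), $c_i-2$ has the sign of $\kappa\cosh^2(i\tau/2)-\cos^2(i\psi/2)$. Therefore $\kappa X^2>Y^2$, and
$$\kappa\cosh^22\tau<\cos^22\psi\qquad\text{or}\qquad \kappa\cosh^2(5\tau/2)<1. \tag{8}$$
In either case $\kappa(X^2-2)^2<4$. Since $1\le a<2$, we also have $\frac{1+Y}{1+X}\le\kappa<\frac{2+Y}4$. In particular
$$(1+Y)(X^2-2)^2<4(1+X). \tag{9}$$

If $Y\le-1.2$, then $\kappa<0.2$ and $X^2>7.2$. So $\kappa(X^2-2)^2>1.44(X-2/X)^2>4$, which is impossible.

If $-1.2<Y\le-0.55$, then $c\ge0$ gives $\kappa\cosh3\tau\ge\cos3\psi>0.74$. As $\kappa<0.3625$, this forces $X>2.2$. On that range $\cosh^22\tau/\cosh3\tau$ and $\cosh^2(5\tau/2)/\cosh3\tau$ increase, and exceed $0.99$ and $1.39$ respectively. Since $\cos^22\psi<0.721$, both inequalities in (8) fail.

If $Y>-0.55$ and $X\ge\phi^2$, then $\kappa\cosh^22\tau>1.62(1+Y)>\cos^22\psi$ and $\cosh^2(5\tau/2)>2\cosh^22\tau$. Again (8) fails.

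**Step 3: a short list.** Suppose a root has products $0$ and $E$ with the two roots of an axis, whose own product is $Z=[p/k]>0$. Suppose also that $0<E<\phi^2$. Lemma 2(a) gives $E\sin(\pi/p)/\sin(k\pi/p)\in\mathcal K_p$. So $k\le2$, or $k=3$ and $p\in\{7,8\}$. Thus either $k=1$; or $Z>1.24$ and $E>1.8$; or $Z<1$ and $(Z,E)$ is one of
$$(\phi^{-1},1),\quad(\phi^{-1},\phi),\quad(\phi^{-1},\sqrt2\phi),\quad([7/3],[7]^2-1),\quad([8/3],1+\sqrt2). \tag{10}$$

**Step 4: no mirror of $G$ contains $\mathcal A$ or is perpendicular to it.** Suppose $u$ is a root of such a mirror. Using $r_{Su}r_u$ and $S^2$, we find in $G$ the translation $T$ by $2\tau$ along $\mathcal A$ and the rotation through $2\psi$ about it.

Let $m$ be a root of the plane perpendicular to $\mathcal A$ that contains the axis of $t$. Then $r_m$ normalizes $\langle r_0,T\rangle$. So $m,Sm,v_0$ are independent roots of a discrete group, with
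$$m\cdot v_0=0,\qquad |m\cdot Sm|=X,\qquad |Sm\cdot v_0|=Z_0:=\sqrt{2A}\sinh\tau .$$
By (3), $A(\cosh4\tau-1)<4$, that is, $Z_0X<2$. Hence $(Z_0,X)$ is one of the last three pairs in (10), and $A=2Z_0^2/(X^2-4)<0.65$.

Now $2\le2a=AX-(A+2)Y$ forces $Y<0$. As $Y>-0.55$, the rotation has order $p\ge7$. For the axis $\mathcal A$ we get $\Delta(v_0)=2(A+2)\sin^2(\pi/p)<1$, contrary to Lemma 2(a).

**Step 5: oblique mirrors.** By Steps 1 and 4, $G$ has a root $u=m\cos\chi+m'\sin\chi$ with $\sin2\chi\ne0$, where the mirror of $m$ is perpendicular to $\mathcal A$ and that of $m'$ contains $\mathcal A$. Put $u'=-m\sin\chi+m'\cos\chi$.

The half-turn $r_ur_{u'}$ inverts $S$ and commutes with $r_u$. So $u,u',-Su,-Su'$ are independent roots of a discrete group. The matrix of products of $u,u'$ with $-Su,-Su'$ has the form
$$\begin{pmatrix}E&Z\\Z&E'\end{pmatrix},\qquad\text{with eigenvalues }X,Y .$$
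We may assume $Z>0$ and $E\ge E'$. Step 2 gives $Z<1.59$, $0<E<\phi^2$, $E'>-0.55$ and $XY>-1.44$. Lemma 2(a) then gives $E'\ge0$. Step 3 applies to $E$, and to $E'$ if $E'\ne0$. Both eigenvalues increase with $E$ and $E'$, so a failure of (9) persists when these entries increase.

- **$Z>1$.** Then $Z>1.24$, so $E'\neq0$ because $XY>-1.44$. The bound $\frac12(E+E')+Z\le X<\phi^2$ leaves $(Z,E',E)=(\sqrt2,1,1)$.
- **$Z=1$.** Then $E,E'\in\mathcal K_3$ and $E>1$. Inequality (9) fails for $(E',E)=(\phi^{-1},2)$, $(1,\phi)$ and $(\sqrt2,\sqrt2)$. If $E'=\phi^{-1}$ and $E<2$, the root $\operatorname{bis}(u',-Su')$ has $\Delta=(2-E)/\phi^2<\phi^{-2}$ for the axis $(u,-Su)$, which is impossible. So $E'=0$ or $(E',E)=(1,\sqrt2)$.
- **$Z<1$.** Use (10) and $2<X<\phi^2$. If $E'>0$, then $Z=\phi^{-1}$ and $(E',E)$ is entrywise at least $(\phi,\phi)$ or $(1,\sqrt2\phi)$, so (9) fails. Thus $E'=0$ and $E>2$. The last pair of (10) gives $X=2.636$, which is too large.

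The remaining possibilities are as follows.

| $(Z,E',E)$ | $c$ | $c_4$ |
|---|---|---|
| $(1,0,\lambda)$ or $(\sqrt2,1,1)$ | $(\lambda^2-2)a-\lambda$ | $\lambda c+1$ |
| $(1,1,\sqrt2)$ | $(1+\sqrt2)a+1$ | $1+(1+\sqrt2)(a-1)$ |
| $([7/3],0,[7]^2-1)$ | $([7]^2-1)a-[7/3]$ | $1+[7]^2(a-1)$ |
| $(\phi^{-1},0,\sqrt2\phi)$ | $\phi^2a-\sqrt2/\phi$ | $2\sqrt2\phi a-\phi^2$ |

Since $n$ is odd, $a=1$ or $a\ge\phi$. In the last row, $a=1$ would give $c=1.744\notin\mathcal C$. Hence $c_4\in\mathcal C$ in every row.

It remains to check that $A(\cosh5\tau-1)>4$. In the last three rows it exceeds 5 already for $a=1$. In the first row, $XY=-1$, and $\lambda,c\in\mathcal C$ force $\lambda\ge[7]$. If $\lambda<2$, then $c\ge0$ forces $a\ge\phi$, so $A>0.82$ and $\cosh5\tau>5.89$. If $\lambda\ge2$, then $A>0.39$ and $\cosh5\tau>11.8$.

By (3), $c_i>2$ for all $i\ge5$. This contradicts $c_j\notin\mathcal C$ and completes the proof of the Theorem. ∎
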